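\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm0}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\oP}{\overline P}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{The smallest torsion-free quotients of homotopy braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graff proved that the homotopy braid group on $n$ components is torsion-free. We determine how far it can be reduced without creating torsion. Among its non-cyclic torsion-free quotients, the least Hirsch length is $2^{n+o(n)}$, and the least nilpotency class of the pure part is $p-1$, where $p$ is the largest prime not exceeding $n$. An explicit matrix group achieves both. We also classify, up to conjugacy, the finite subgroups of the quotients of the classical and homotopy braid groups by every term of the lower central series of the pure subgroup. Finally, we show that braid groups are residually torsion-free virtually abelian, and that the homotopy braid group is not left-orderable for $n\geq3$.
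\end{abstract}

\maketitle

\section*{Introduction}
The \emph{homotopy braid group} $hB_n$ is the quotient of the braid group $B_n$ obtained by allowing each component to cross itself. It goes back to a question of Artin \cite{Artin}, and was described by Goldsmith \cite{Goldsmith}. Its pure subgroup $hP_n$, studied by Habegger and Lin \cite{HL}, is nilpotent of class $n-1$ and has Hirsch length at least $(n-2)!$. Humphries \cite{Humphries} showed that $hB_n$ has no torsion for $n\leq6$, and Graff \cite{Graff} proved this for all $n$.

These results bear on V.~Lin's question of whether $B_n$ has proper non-abelian torsion-free quotients. Linnell and Schick \cite{LS} answered it by proving that $B_n/\Gamma_kP_n$ is torsion-free for $k$ large enough, where $\Gamma_kP_n$ is the lower central series of the pure braid group. Graff's theorem gives an explicit example, and one may ask how small an example can be. Our main result answers this for quotients of $hB_n$.

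Throughout the paper, $n\geq3$ and \emph{$p$ is the largest prime not exceeding $n$}. The \emph{pure part} of a quotient of $B_n$ is the image of $P_n$.

\begin{thm0}[Theorem \ref{thmsmallest}]
The group $hB_n$ has an explicit non-cyclic torsion-free quotient of Hirsch length at most $n^22^{n-1}$, whose pure part has class $p-1$.

Conversely, let $Q$ be a non-cyclic torsion-free quotient of $hB_n$, or more generally of $B_n$ with nilpotent pure part. Then the pure part of $Q$ has class at least $p-1$, and $Q$ has Hirsch length at least $2^{n-o(n)}$.
\end{thm0}

Since $hP_n$ is torsion-free, the first assertion implies Graff's theorem. The bound on the class comes from a complete description of the torsion which appears below it.

\begin{thm0}[Theorem \ref{thmfinite}]
For every $k\geq1$, the conjugacy classes of finite subgroups of $B_n/\Gamma_kP_n$, and those of $hB_n/\Gamma_khP_n$, are in bijection with the conjugacy classes of subgroups of $S_n$ of order coprime to $k!$. In particular, these quotients are torsion-free if and only if $k\geq p$.
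\end{thm0}

For $B_n/\Gamma_kP_n$ with $k=2$ and $k=3$, the elements of finite order were classified by Gon\c calves, Guaschi and Ocampo \cite{GGO1,GGO2}. For $k=2$, Beck and Marin \cite{BM} found the isomorphism types of all finite subgroups. For $k=3$, non-cyclic subgroups are considered in \cite{GGO3}, where the cases $k>3$ are described as almost entirely open. The absence of elements of prime order $q\leq k$ can be deduced from Graff's theorem by deleting components. What is new in this second theorem is the existence and uniqueness of all the other finite subgroups.

It is natural to ask whether the bound on the class persists for every non-cyclic torsion-free virtually nilpotent quotient of $B_n$, in the sense that all nilpotent subgroups of finite index have class at least $p-1$. It fails as badly as possible.

\begin{thm0}[Theorem \ref{thmflat}]
The braid group $B_n$ is residually torsion-free virtually abelian. In particular, it maps onto the non-abelian fundamental group of a closed flat manifold.
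\end{thm0}

This strengthens the result of Linnell and Schick that $B_n$ is residually torsion-free virtually nilpotent. One such quotient of $B_3$, hence of $B_4$, was found by Bellingeri, Damiani, Ocampo and Stylianakis \cite[Thm.~3.13]{BDOS}. We know of no earlier example for $n\geq5$. Lastly, we settle the question of orderability raised in \cite{Graff}: the group $hB_n$ is not left-orderable for any $n\geq 3$ (Theorem \ref{thmorder}).

Our obstruction to torsion is the one discovered by Graff, namely a sum of coefficients in the reduced Magnus expansion of $x_1\cdots x_n$. We replace his arrow calculus by the freeness of a module over a cyclic group. This makes the obstruction work modulo a prime and in a much smaller representation, and both gains are needed above. The third theorem also uses towers of planar cyclic covers, as in the recent proof by Wu and Ye \cite{WY} that pure braid groups are RFRS.

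\bigskip
The paper has three sections. The first collects what we need about homotopy braids and defines our representation. The second classifies finite subgroups, by a cohomological construction followed by an algebraic obstruction. The third is devoted to torsion-free quotients.

\section{Preliminaries}
We begin with known facts on homotopy braids. We then sort the lower central quotients according to the components involved, and linearize the Artin representation.

\subsection{Homotopy braids}
Let $\sigma_1,\ldots,\sigma_{n-1}$ be the Artin generators, and let $\pi:B_n\to S_n$ be the homomorphism with $\pi(\sigma_i)=(i\ \ i+1)$. We also write $\pi$ for the map induced on the quotient of $B_n$ by any normal subgroup contained in $P_n$, such as $hB_n$. A \emph{lift} of a subgroup $G\subset S_n$ to such a quotient is a homomorphic section of $\pi$ over $G$.

Let $F_n$ be free on $x_1,\ldots,x_n$. The Artin representation $\phi:B_n\to\mathrm{Aut}(F_n)$ is given by
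\[\phi(\sigma_i):\quad x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},\qquad x_j\mapsto x_j\quad(j\neq i,i+1).\]
It is faithful \cite{Artin}. The automorphism $\phi(\beta)$ fixes $x_1\cdots x_n$ and sends $x_i$ to a conjugate of $x_{\pi(\beta)(i)}$. The \emph{reduced free group} $\mathcal RF_n$ is the quotient of $F_n$ in which each $x_i$ commutes with its conjugates. The induced action of $B_n$ on $\mathcal RF_n$ factors through $hB_n$ \cite{Goldsmith,HL}.

We index lower central series so that $\Gamma_1G=G$.

\begin{prop}\label{propfree}
The lower central quotients of $P_n$ and of $hP_n$ are free abelian of finite rank. For $hP_n$, the $j$-th one has rank $(j-1)!\binom n{j+1}$, and $\Gamma_nhP_n=1$.
\end{prop}

For $P_n$, this is \cite[Thm.~4.2]{FR}. For $hP_n$, it follows from the almost direct product $hP_n\cong\mathcal RF_{n-1}\rtimes hP_{n-1}$ of \cite{HL} and the lower central series of $\mathcal RF_{n-1}$; see \cite{Darne}.

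\subsection{The lower central series}
Let $(\cB_n,\cP_n)$ stand for either $(B_n,P_n)$ or $(hB_n,hP_n)$. Put $\Gamma_j=\Gamma_j\cP_n$ and $L_j=\Gamma_j/\Gamma_{j+1}$. The Lie ring $\bigoplus_jL_j$ is generated by the classes $t_{ab}=t_{ba}\in L_1$ of the standard pure braid generators. Conjugation induces an action of $S_n$ on this Lie ring, with $\tau\cdot t_{ab}=t_{\tau(a)\tau(b)}$. Since $\sigma_1^2$ and $\sigma_3^2$ commute, we have $[t_{ab},t_{cd}]=0$ whenever $a,b,c,d$ are distinct.

For $T\subset\{1,\ldots,n\}$, let $L_j^T\subset L_j$ be generated by the brackets
\[[t_{a_1b_1},[t_{a_2b_2},[\ldots,t_{a_jb_j}]\ldots]]\quad\text{with}\quad\{a_1,b_1,\ldots,a_j,b_j\}=T.\]
Let $\cB_n(T)\subset\cB_n$ consist of the braids whose permutation fixes each point of $T$. We define a homomorphism
\[r_T:\cB_n(T)\longrightarrow\cP_n\]
as follows. Delete the components not in $T$, add $n-|T|$ trivial components on the right, and conjugate by a fixed braid whose permutation maps $\{1,\ldots,|T|\}$ increasingly onto $T$. All three operations respect link-homotopy. The restriction of $r_T$ to $\cP_n$ induces an endomorphism of the Lie ring, which fixes $t_{ab}$ if $a,b\in T$ and kills it otherwise.

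\begin{lem}\label{lemsupport}
For every $j\geq1$, the following hold.
\begin{enumerate}
\item The map $r_T$ induces the identity on $L_j^{T'}$ if $T'\subset T$, and zero otherwise.
\item We have $\tau\cdot L_j^T=L_j^{\tau(T)}$, and $\tau$ acts trivially on $L_j^T$ if it fixes $T$ pointwise.
\item We have $L_j=\bigoplus_{|T|\leq j+1}L_j^T$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two points are clear on the generating brackets. The subgroups $L_j^T$ together generate $L_j$. If neither $a_1$ nor $b_1$ occurs among the other indices of a bracket, then $t_{a_1b_1}$ commutes with the other entries and the bracket vanishes. By induction, a non-zero bracket of length $j$ involves at most $j+1$ indices.

Finally, suppose that $\sum_Ty_T=0$, where the $y_T\in L_j^T$ are not all zero. Choose $T$ minimal with $y_T\neq0$. Applying $r_T$ gives $y_T=0$, a contradiction. So the sum is direct.
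\end{proof}

\subsection{A linear representation}
Let $\cA_n$ be the quotient of $\Z\langle X_1,\ldots,X_n\rangle$ by the monomials with a repeated variable. Milnor's reduced Magnus expansion $M:F_n\to\cA_n^\times$, defined by $x_i\mapsto1+X_i$, factors through $\mathcal RF_n$ \cite{Milnor}.

For $\beta\in B_n$, the element $M(\phi(\beta)(x_i))-1$ is conjugate to $X_{\pi(\beta)(i)}$, so all of its monomials contain that variable. Sending each $X_i$ to this element therefore defines a ring endomorphism of $\cA_n$, which satisfies
\[\beta\cdot M(x)=M(\phi(\beta)(x))\qquad(x\in F_n).\]
The elements $M(x)$ span $\cA_n$, so we obtain an action of $B_n$ which factors through $hB_n$.

Let $I$ be the ideal generated by the $X_i$, and let $J$ be the ideal generated by all $uv-vu$. Both are invariant. On the commutative ring $\Lambda=\cA_n/J$, a braid acts by permuting the variables.

\begin{defn}
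For $k\geq1$, we set $W_k=I/(JI+I^{k+1})$, and we denote by $\psi_k:B_n\to\mathrm{GL}(W_k)$ the resulting representation. It factors through $hB_n$.
\end{defn}

This is a truncated, square-free form of the Gassner representation. The group $JI$ is spanned by the differences of two monomials having the same set of variables and the same last variable. Hence $W_k$ is free abelian on elements
\[e_{T,i},\qquad i\in T\subset\{1,\ldots,n\},\quad|T|\leq k,\]
where $e_{T,i}$ is the class of any monomial with index set $T$ that ends in $X_i$. Its rank is at most $n2^{n-1}$. Let $W_k^j$ be the image of $I^j$, which is spanned by the $e_{T,i}$ with $|T|\geq j$. Writing $\tau=\pi(\beta)$, we have $\beta\cdot X_i\equiv X_{\tau(i)}$ modulo $I^2$. Therefore
\begin{equation}\label{eqgraded}
\beta\cdot e_{T,i}\equiv e_{\tau(T),\tau(i)}\pmod{W_k^{|T|+1}}.
\end{equation}

\begin{lem}\label{lemrep}
We have $\Gamma_kP_n\subset\ker\psi_k\subset P_n$. The group $\psi_k(P_n)$ is torsion-free, of Hirsch length at most $n^22^{n-1}$.
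\end{lem}
\begin{proof}
By \eqref{eqgraded}, only pure braids act trivially on $W_k/W_k^2$. Moreover, they act trivially on each of the $k$ quotients $W_k^j/W_k^{j+1}$, so $\psi_k(P_n)$ is nilpotent of class at most $k-1$. This gives the inclusions.

The group $W_k$ is a left $\Lambda$-module generated by $X_1,\ldots,X_n$, and pure braids act $\Lambda$-linearly. Let $H_j$ be the subgroup of those $g\in\psi_k(P_n)$ with $(g-1)W_k\subset W_k^{j+1}$. Then $H_1=\psi_k(P_n)$ and $H_k=1$. The identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ shows that
\[H_j\longrightarrow(W_k^{j+1}/W_k^{j+2})^n,\qquad g\longmapsto\big((g-1)X_i\big)_{i\leq n}\]
is a homomorphism, and by linearity its kernel is $H_{j+1}$. So the groups $H_j/H_{j+1}$ are free abelian, and their ranks add up to at most $n\cdot\mathrm{rank}\,W_k$.
\end{proof}

\section{Classification of Finite Subgroups}
In this section we prove Theorem \ref{thmfinite}. We first lift the subgroups of $S_n$ whose order involves only large primes. We then show that $\psi_k$ prevents all other subgroups from lifting.

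\subsection{A construction of torsion}
We climb the lower central series one step at a time. For $k\leq3$, cohomological lifting arguments appear in \cite{BM,GGO3}. Here the relevant group $H^2$ need not vanish, and the maps $r_T$ are used to show that the particular obstruction class does.

\begin{prop}\label{proplift}
Let $G\subset S_n$ have order coprime to $k!$. Then $G$ lifts to $\cB_n/\Gamma_k$, and any two lifts are conjugate by an element of $\cP_n/\Gamma_k$.
\end{prop}
\begin{proof}
We prove the statement for $\cB_n/\Gamma_j$ by induction on $j\leq k$. The case $j=1$ is trivial. Let $j<k$, and let $s:G\to\cB_n/\Gamma_j$ be a lift. The preimage $E$ of $s(G)$ in $\cB_n/\Gamma_{j+1}$ is an extension
\[0\longrightarrow L_j\longrightarrow E\longrightarrow G\longrightarrow1,\]
whose class we denote by $c\in H^2(G;L_j)$.

Let $|T|\leq j+1$, and let $G_T$ be the setwise stabilizer of $T$ in $G$. The order of the permutation group induced by $G_T$ on $T$ divides both $|G|$ and $k!$. Thus $G_T$ fixes $T$ pointwise, and so acts trivially on $L_j^T$. By Lemma \ref{lemsupport}, the $G$-module $L_j$ is the direct sum of the modules induced from the trivial $G_T$-modules $L_j^T$, where $T$ runs over orbit representatives. Shapiro's lemma \cite[Ch.~III]{Brown} gives
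\begin{equation}\label{eqshapiro}
H^*(G;L_j)\cong\bigoplus_TH^*(G_T;L_j^T).
\end{equation}
The $T$-component of this isomorphism is restriction to $G_T$ followed by the projection $\pr_T:L_j\to L_j^T$.

Let $E_T\subset E$ be the preimage of $G_T$. It lies in $\cB_n(T)/\Gamma_{j+1}$, so $r_T$ induces a homomorphism $E_T\to\cP_n/\Gamma_{j+1}$. Modulo $\Gamma_j$, this homomorphism factors through the finite group $G_T$. Since $\cP_n/\Gamma_j$ is torsion-free (Proposition \ref{propfree}), it follows that $r_T(E_T)\subset L_j$. By Lemma \ref{lemsupport}, the homomorphism
\[\pr_T\circ r_T:E_T\longrightarrow L_j^T\]
extends $\pr_T$. Hence the push-out of $E_T$ along $\pr_T$ retracts onto its kernel, and so it splits. All the components of $c$ in \eqref{eqshapiro} are therefore zero, and $G$ lifts to $\cB_n/\Gamma_{j+1}$.

Now consider two lifts to $\cB_n/\Gamma_{j+1}$. By induction, after conjugating by pure braids, we may assume that both reduce to $s$. They are then sections of $E\to G$. By \eqref{eqshapiro},
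\[H^1(G;L_j)\cong\bigoplus_T\mathrm{Hom}(G_T,L_j^T)=0,\]
so they are conjugate by an element of $L_j$.
\end{proof}

\subsection{An algebraic obstruction}
In the next proof, the vector $v$ and the linear form $\theta$ are those of \cite[\S2.2]{Graff}.

\begin{prop}\label{propobstruction}
Let $\beta\in B_n$ be such that $\pi(\beta)$ has prime order $q$. Then $\beta^q$ acts non-trivially on $W_q\otimes\F_q$.
\end{prop}
\begin{proof}
Let $\Omega$ be an orbit of $\pi(\beta)$ of size $q$. The ideal of $\cA_n$ generated by the $X_j$ with $j\notin\Omega$ is preserved by $\beta$. Let $V$ be the quotient of $W_q\otimes\F_q$ by the image of this ideal. A basis of $V$ is given by the $e_{T,i}$ with $i\in T\subset\Omega$.

Assume that $\beta^q$ acts trivially. Then $V$ is a module over $\F_q[C]$, where $C$ is a cyclic group of order $q$ whose generator acts as $\beta$. The group $C$ acts freely on $\Omega$, hence on the pairs $(T,i)$. By \eqref{eqgraded}, $V$ has a filtration whose successive quotients are free $\F_q[C]$-modules. So $V$ is free, and each of its invariant vectors has the form
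\[w+\beta w+\cdots+\beta^{q-1}w.\]
Consequently, every invariant linear form on $V$ vanishes on every invariant vector.

Let $v\in V$ be the class of $M(x_1\cdots x_n)-1$. It is invariant, because $\phi(\beta)$ fixes $x_1\cdots x_n$. For $u\in I$, let $\theta(u)$ be the coefficient of $\prod_{i\in\Omega}X_i$ in the image of $u$ in $\Lambda$. The form $\theta$ vanishes on $JI$, on $I^{q+1}$, and on the monomials containing some $X_j$ with $j\notin\Omega$. It thus defines a linear form on $V$. This form is invariant, because $\beta$ acts on $\Lambda$ through a permutation preserving $\Omega$. But $M(x_1\cdots x_n)=(1+X_1)\cdots(1+X_n)$, so $\theta(v)=1$, a contradiction.
\end{proof}

The two propositions match exactly, which yields the classification.

\begin{thm}\label{thmfinite}
Let $k\geq1$.
\begin{enumerate}
\item Let $N$ be a normal subgroup of $B_n$ with $\Gamma_kP_n\subset N\subset\ker\psi_k$. A subgroup of $S_n$ lifts to $B_n/N$ if and only if its order is coprime to $k!$.
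\item Each of the groups $B_n/\Gamma_kP_n$, $hB_n/\Gamma_khP_n$ and $\psi_k(B_n)$ is torsion-free if and only if $k\geq p$.
\item For the first two of these groups, $\pi$ induces a bijection from conjugacy classes of finite subgroups to conjugacy classes of subgroups of $S_n$ of order coprime to $k!$.
\end{enumerate}
\end{thm}
\begin{proof}
A subgroup of order coprime to $k!$ lifts to $B_n/\Gamma_kP_n$ by Proposition \ref{proplift}, hence to $B_n/N$. Conversely, suppose that $G$ lifts and that a prime $q\leq k$ divides $|G|$. Then there is a braid $\beta$ such that $\pi(\beta)$ has order $q$ and $\beta^q\in\ker\psi_k$. As $W_q$ is a quotient of $W_k$, this contradicts Proposition \ref{propobstruction}. This proves (1).

Since $\psi_k$ factors through $hB_n$, Lemma \ref{lemrep} shows that the three groups in (2) are of the form considered in (1). Their pure parts are torsion-free, by Proposition \ref{propfree} and Lemma \ref{lemrep}. So each finite subgroup is the image of a lift of a subgroup of $S_n$. Now $S_n$ has a non-trivial subgroup of order coprime to $k!$ exactly when $k<p$. This proves (2).

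If two finite subgroups have conjugate images in $S_n$, we may conjugate one of them to make the images equal. Point (3) then follows from the uniqueness in Proposition \ref{proplift}.
\end{proof}

\begin{rmq}
Taking $k=n$ recovers Graff's theorem, which we have not used. Also, a finite group of order coprime to $k!$ embeds in $B_n/\Gamma_kP_n$ as soon as it embeds in $S_n$. For $k=3$, this answers a question in the introduction of \cite{GGO3}.
\end{rmq}

\section{Torsion-Free Quotients}
We now show that $\psi_p(B_n)$ is essentially as small as possible. We then drop the nilpotency of the pure part, and we end with orderability.

\subsection{Lower bounds}
The first lemma shows that a non-cyclic quotient must retain the permutations.

\begin{lem}\label{lemcyclic}
Let $Q$ be a torsion-free quotient of $B_n$ with nilpotent pure part $\oP$. If the kernel of $S_n\to Q/\oP$ contains the alternating group, then $Q$ is cyclic.
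\end{lem}
\begin{proof}
The abelianization of $\oP$ is generated by the images of the $t_{ab}$. A braid with even permutation maps into $\oP$, so it acts trivially on this abelianization. Even permutations are transitive on unordered pairs, so all the $t_{ab}$ have the same image. A nilpotent group with cyclic abelianization is cyclic. Thus $Q$ is virtually cyclic and torsion-free, hence cyclic.
\end{proof}

The bound on the Hirsch length comes from the modular representation theory of $S_n$.

\begin{lem}\label{lemblock}
Let $Q$ be a torsion-free quotient of $B_n$ with nilpotent pure part $\oP$, such that $Q/\oP=S_n$. Let $Z_1,\ldots,Z_c$ be the upper central factors of $\oP$. For each odd prime $q\leq n$, some $Z_i\otimes\Q$ contains a non-trivial irreducible representation of $S_n$ that belongs to the principal $q$-block.
\end{lem}
\begin{proof}
Note first that the $Z_i$ are $S_n$-modules. They are free abelian of finite rank, since $\oP$ is finitely generated, torsion-free and nilpotent.

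We start by passing to a finite quotient, with an argument in the spirit of \cite{LS}. Let $C\subset S_n$ have order $q$, and let $E\subset Q$ be its preimage. The group $E$ is torsion-free and polycyclic, so it has finite cohomological dimension. Hence a non-zero class $u\in H^*(C;\F_q)$ of large degree inflates to zero in $H^*(E;\F_q)$. Polycyclic groups are good in the sense of Serre \cite[Ch.~I, \S2.6]{Serre}, so
\[H^*(E;\F_q)=\varinjlim H^*(E/K;\F_q),\]
where $K$ runs over the normal subgroups of finite index. Therefore $u$ already vanishes in some $E/K$, and we may take $K\subset\oP$ normal in $Q$. The map $E/K\to C$ then has no section.

Let $K'/K$ be the product of the Sylow subgroups of the nilpotent group $\oP/K$ for the primes other than $q$. If $E/K'\to C$ had a section, a Sylow $q$-subgroup of its preimage in $E/K$ would give a section of $E/K\to C$. So $Q/K'\to S_n$ has no section.

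Refine the image of the upper central series in the finite $q$-group $\oP/K'$ to a chain of normal subgroups of $Q/K'$ whose factors are simple $\F_q[S_n]$-modules. Each factor $D$ is a composition factor of some $Z_i/qZ_i$. If $H^2(S_n;D)$ vanished for every $D$, we could build a section of $Q/K'\to S_n$ one factor at a time. So $H^2(S_n;D)\neq0$ for some $D$.

This module $D$ lies in the principal block, since modules in the other blocks have no cohomology. It is non-trivial: the groups $H_1(S_n;\Z)$ and $H_2(S_n;\Z)$ are $2$-groups, so $H^2(S_n;\F_q)=0$. By the Brauer--Nesbitt theorem, $D$ occurs in the reduction modulo $q$ of an irreducible constituent of some $Z_i\otimes\Q$. This constituent is non-trivial and belongs to the principal block.
\end{proof}

\begin{lem}\label{lemdimension}
Let $q$ be a prime with $n/2<q\leq n$. A non-trivial irreducible rational representation of $S_n$ in the principal $q$-block has dimension at least $n^{-2}\binom nq$.
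\end{lem}
\begin{proof}
Let $\lambda\neq(n)$ be the corresponding partition, and put $r=n-q<q$. By the Nakayama rule \cite[6.1.21]{JK}, $\lambda$ has the same $q$-core as $(n)$, namely $(r)$. So $\lambda$ is obtained from $(r)$ by adding a rim hook, that is, a connected skew shape with no $2\times2$ square. It follows that $\lambda=(a,b,1^c)$ with $a\geq b\geq1$ and $c\geq0$. Either the rim hook misses the first row, and $a=r$, or it meets the first two rows in exactly one common column, and $b=r+1$. The hook length formula gives the dimension
\[\frac{n!}{a!\,b!\,c!}\cdot\frac{b\,(a-b+1)}{(a+c+1)(b+c)}\ \geq\ \frac1{n^2}\max\left\{\binom na,\binom nb\right\}.\]
We conclude because $\binom n{r+1}\geq\binom nr=\binom nq$.
\end{proof}

We are now in a position to prove the main result.

\begin{thm}\label{thmsmallest}\leavevmode
\begin{enumerate}
\item The group $\psi_p(B_n)$ is a torsion-free quotient of $hB_n$ which maps onto $S_n$. Its Hirsch length is at most $n^22^{n-1}$, and its pure part has class $p-1$.
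\item Let $Q$ be a non-cyclic torsion-free quotient of $B_n$ with nilpotent pure part $\oP$. Then $\oP$ has class at least $p-1$, and $Q$ has Hirsch length at least $n^{-2}\binom nq$ for every prime $q$ with $n/2<q\leq n$.
\end{enumerate}
In particular, the least Hirsch length of a non-cyclic torsion-free quotient of $hB_n$ is $2^{n+o(n)}$.
\end{thm}
\begin{proof}
We begin with (2). Suppose that $\oP$ has class at most $p-2$, so that $Q$ is a quotient of $B_n/\Gamma_{p-1}P_n$. By Proposition \ref{proplift}, the latter group has an element of order $p$ whose permutation is a $p$-cycle. This element dies in $Q$, so the kernel of $S_n\to Q/\oP$ contains a $p$-cycle. As $p$ is odd, this normal subgroup contains the alternating group. This contradicts Lemma \ref{lemcyclic}.

For $n\leq4$, the bound on the Hirsch length is less than $1$, and there is nothing to prove. For $n\geq5$, Lemma \ref{lemcyclic} shows that $Q/\oP=S_n$, and $q$ is odd. The Hirsch length is the sum of the ranks of the upper central factors of $\oP$, so the bound follows from Lemmas \ref{lemblock} and \ref{lemdimension}.

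Point (1) follows from Theorem \ref{thmfinite} and Lemma \ref{lemrep}, the class being exactly $p-1$ by (2). Finally, the prime number theorem provides a prime $q>n/2$ with $q=n/2+o(n)$. For this prime, $\binom nq=2^{n-o(n)}$.
\end{proof}

\subsection{Virtually abelian quotients}
Let $m$ be the product of the primes not exceeding $n$. For a group $G$, we set
\[R(G)=\bigcap_{f:G\to\Z}\ker f\qquad\text{and}\qquad\Phi(G)=\bigcap_{f:G\to\Z}f^{-1}(m\Z),\]
where $f$ runs over all homomorphisms. These are characteristic subgroups, with $R(G)\subset\Phi(G)$, and both are monotone with respect to inclusion of groups. If $G$ is finitely generated, then $G/R(G)$ is free abelian of finite rank and $G/\Phi(G)$ is finite. The iterates
\[N_d=\Phi^d(P_n)\qquad(d\geq0)\]
are therefore normal subgroups of finite index in $B_n$.

With a prime in place of $m$, this is the series of Koberda and Suciu \cite{KS}, and Wu and Ye \cite{WY} proved that its intersection is trivial. We need more, namely that it eventually acts trivially on the finite modules of Proposition \ref{propobstruction}. We prove this with an algebraic and quantitative version of their towers of planar covers. Towers of this kind already appear in the work of Anderson and Ihara \cite{AI}.

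Fix a prime $q\leq n$. Let $F$ be a free group with basis $x_1,\ldots,x_r$, and let $\mathfrak a$ be the augmentation ideal of $\F_q[F]$. We set
\[D_d(F)=\{f\in F:\ f-1\in\mathfrak a^d\}.\]
The Magnus expansion $x_i\mapsto1+X_i$ embeds $F$ in $\F_q\langle\langle X_1,\ldots,X_r\rangle\rangle$, and $f\in D_d(F)$ if and only if the expansion of $f-1$ has no term of degree less than $d$. In particular, $D_1(F)=F$ and $\bigcap_dD_d(F)=1$. Let $\varepsilon_i:F\to\Z$ be the exponent sum in $x_i$, and put $U_i=\varepsilon_i^{-1}(q\Z)$.

\begin{lem}\label{lemmagnus}
For every $d\geq1$, we have $\bigcap_iD_d(U_i)\subset D_{d+1}(F)$.
\end{lem}
\begin{proof}
If $u\in U_i$, the linear part of the expansion of $u-1$ does not involve $X_i$. If $f\in D_d(U_i)$, then $f-1$ is a linear combination of products of $d$ such elements $u-1$. So its expansion has no term of degree less than $d$, and its terms of degree $d$ do not involve $X_i$. When this holds for every $i$, there are no terms of degree $d$.
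\end{proof}

\begin{lem}\label{lemtower}
Let a group $H$ act on $F$ so that each element sends each $x_j$ to a conjugate of $x_j$. Then $\Phi^d(F\rtimes H)\subset D_{d+1}(F)\rtimes H$ for every $d\geq0$.
\end{lem}
\begin{proof}
We argue by induction on $d$, for all pairs $(F,H)$ at once. The case $d=0$ is trivial, so let $d\geq1$. Fix an index $i$.

For $h\in H$, write $h(x_j)=w_jx_jw_j^{-1}$. The element $w_j$ is unique up to right multiplication by a power of $x_j$. We may thus assume that $\varepsilon_i(w_i)=0$, and for $j\neq i$ the integer $\ell_j(h)=\varepsilon_i(w_j)$ is well defined. Since $\varepsilon_i$ is $H$-invariant, each $\ell_j:H\to\Z$ is a homomorphism. Let
\[H_i=\{h\in H:\ \ell_j(h)\in q\Z\text{ for all }j\neq i\}.\]
The maps $fh\mapsto\varepsilon_i(f)$ and $fh\mapsto\ell_j(h)$ are homomorphisms from $F\rtimes H$ to $\Z$, and $q$ divides $m$. Hence
\[\Phi(F\rtimes H)\subset U_i\rtimes H_i.\]

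The group $U_i$ is free on $x_i^q$ and the elements $x_i^ax_jx_i^{-a}$, for $j\neq i$ and $0\leq a<q$. An element $h\in H_i$ conjugates $x_i^q$ by $w_i$, and conjugates $x_i^ax_jx_i^{-a}$ by $h(x_i)^aw_jx_i^{-a}$. These conjugators lie in $U_i$. So the induction hypothesis applies to $(U_i,H_i)$, and gives
\[\Phi^d(F\rtimes H)\subset\Phi^{d-1}(U_i\rtimes H_i)\subset D_d(U_i)\rtimes H_i.\]
This holds for every $i$, and Lemma \ref{lemmagnus} concludes the proof.
\end{proof}

\begin{thm}\label{thmflat}
For every $d\geq p-1$, the group $B_n/R(N_d)$ is torsion-free, is virtually abelian, and maps onto $S_n$. Moreover, $\bigcap_dR(N_d)=1$.
\end{thm}
\begin{proof}
Let $q\leq n$ be a prime and let $j\geq 0$. We apply Lemma \ref{lemtower} to $G=F_n\rtimes P_n$. The subgroup $\Phi^j(G)$ is normal in $G$ and contains $N_j$. So for $\gamma\in N_j$ and $x\in F_n$,
\begin{equation}\label{eqjohnson}
\phi(\gamma)(x)\,x^{-1}=\gamma x\gamma^{-1}x^{-1}\in\Phi^j(G)\cap F_n\subset D_{j+1}(F_n).
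\end{equation}
Since $\phi$ is faithful, the $N_j$ have trivial intersection, and so do the $R(N_j)$.

Now take $j=q$. The ring homomorphism $\F_q[F_n]\to(\cA_n/I^{q+1})\otimes\F_q$ induced by $M$ is onto and kills $\mathfrak a^{q+1}$. By \eqref{eqjohnson}, the group $N_q$ acts trivially on its target, hence on the subquotient $W_q\otimes\F_q$.

Fix $d\geq p-1$. The subgroup $N_d/R(N_d)$ is abelian of finite index in $B_n/R(N_d)$, and the latter maps onto $S_n$. Suppose that a braid $\beta$ has prime order $q$ modulo $R(N_d)$.

If $\beta$ is not pure, then $\pi(\beta)$ has order $q$, so $q\leq p\leq d+1$. Then
\[\beta^q\in R(N_d)\subset N_{d+1}\subset N_q,\]
so $\beta^q$ acts trivially on $W_q\otimes\F_q$. This contradicts Proposition \ref{propobstruction}.

If $\beta$ is pure, let $i\leq d$ be maximal with $\beta\in N_i$. Then $\beta\notin R(N_i)$: this holds by assumption if $i=d$, and because $R(N_i)\subset N_{i+1}$ if $i<d$. So some homomorphism $N_i\to\Z$ is non-zero on $\beta$. It vanishes on $R(N_d)$, which contains $\beta^q$. This is again a contradiction.
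\end{proof}

The finitely generated torsion-free virtually abelian groups are exactly the fundamental groups of closed flat manifolds. This gives the formulation in the introduction.

\subsection{Orderability}
We use the theorem of Witte Morris \cite{Morris} that, in an amenable left-orderable group, every non-trivial finitely generated subgroup maps onto $\Z$. For $n\geq5$, the next result also follows from this theorem and the perfectness of $[B_n,B_n]$ \cite{GL}. The argument below covers all $n\geq3$.

\begin{thm}\label{thmorder}
A left-orderable quotient of $B_n$ with nilpotent pure part is cyclic. In particular, $hB_n$ is not left-orderable for any $n\geq3$.
\end{thm}
\begin{proof}
Let $Q$ be such a quotient, with pure part $\oP$ and commutator subgroup $Q'$. Since $Q$ is finitely generated and virtually nilpotent, it is amenable and $Q'$ is finitely generated. Since $Q/Q'$ is cyclic, it suffices by \cite{Morris} to show that $V=H_1(Q';\Q)$ is zero.

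All the $\sigma_i$ act on $V$ by the same operator $t$. The group $Q'$ is the normal closure in $Q$ of the elements $u_i=\sigma_{i+1}\sigma_i^{-1}$, so their classes generate $V$ over $\Q[t^{\pm1}]$. The braid relation can be written
\[\sigma_iu_i\sigma_i^{-1}=u_i\cdot\sigma_i^2u_i\sigma_i^{-2}.\]
Hence $t^2-t+1$ annihilates $V$.

On the other hand, $Q'\cap\oP$ has finite index in $Q'$, so its classes span $V$. If $\oP$ has class $c$, the $c$-fold commutator of $\sigma_1^2$ with any element of $Q'\cap\oP$ is trivial. Hence $(t^2-1)^c$ annihilates $V$. These two polynomials are coprime, so $V=0$.
\end{proof}

\begin{rmq}
Theorem \ref{thmsmallest} gives the least class exactly, but determines the least Hirsch length only up to a factor $2^{o(n)}$. Its lower bounds concern quotients with nilpotent pure part, which include all quotients of $hB_n$. Theorem \ref{thmflat} shows that this hypothesis cannot be removed for the class. We do not know whether it can be removed for the Hirsch length. In particular, we do not know whether a closed flat manifold whose fundamental group is a non-cyclic quotient of $B_n$ must have dimension exponential in $n$.
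\end{rmq}

\begin{thebibliography}{GGO18b}

\bibitem[AI88]{AI} G.~Anderson and Y.~Ihara, \emph{Pro-$\ell$ branched coverings of $\mathbf P^1$ and higher circular $\ell$-units}, Ann. of Math. 128 (1988).

\bibitem[Art47]{Artin} E.~Artin, \emph{Theory of braids}, Ann. of Math. 48 (1947), 101--126.

\bibitem[BM20]{BM} V.~Beck and I.~Marin, \emph{Torsion subgroups of quasi-abelianized braid groups}, J. Algebra 558 (2020).

\bibitem[BDOS24]{BDOS} P.~Bellingeri, C.~Damiani, O.~Ocampo and C.~Stylianakis, \emph{Congruence subgroups of braid groups and crystallographic quotients. Part II}, arXiv:2404.05804.

\bibitem[Bro82]{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Dar19]{Darne} J.~Darn\'e, \emph{Milnor invariants of braids and welded braids up to homotopy}, arXiv:1904.10677.

\bibitem[FR85]{FR} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. 82 (1985), 77--88.

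\bibitem[Gol74]{Goldsmith} D.~L. Goldsmith, \emph{Homotopy of braids: in answer to a question of E.~Artin}, Lecture Notes in Math. 375, Springer, 1974, 91--96.

\bibitem[GGO15]{GGO1} D.~L. Gon\c calves, J.~Guaschi and O.~Ocampo, \emph{Quotients of the Artin braid groups and crystallographic groups}, arXiv:1503.04527.

\bibitem[GGO18a]{GGO2} D.~L. Gon\c calves, J.~Guaschi and O.~Ocampo, \emph{Almost-crystallographic groups as quotients of Artin braid groups}, arXiv:1805.11376.

\bibitem[GGO18b]{GGO3} D.~L. Gon\c calves, J.~Guaschi and O.~Ocampo, \emph{Embeddings of finite groups in $B_n/\Gamma_k(P_n)$ for $k=2,3$}, arXiv:1805.11379.

\bibitem[GL69]{GL} E.~A. Gorin and V.~Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Mat. Sb. 78 (1969).

\bibitem[Gra24]{Graff} E.~Graff, \emph{Homotopy braid groups are torsion-free}, arXiv:2405.04422.

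\bibitem[HL90]{HL} N.~Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. 3 (1990), 389--419.

\bibitem[Hum01]{Humphries} S.~P. Humphries, \emph{Torsion-free quotients of braid groups}, Internat. J. Algebra Comput. 11 (2001).

\bibitem[JK81]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[KS20]{KS} T.~Koberda and A.~I. Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. 22 (2020).

\bibitem[LS07]{LS} P.~Linnell and T.~Schick, \emph{Finite group extensions and the Atiyah conjecture}, J. Amer. Math. Soc. 20 (2007), 1003--1051.

\bibitem[Mil54]{Milnor} J.~Milnor, \emph{Link groups}, Ann. of Math. 59 (1954), 177--195.

\bibitem[Mor06]{Morris} D.~Witte Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. 6 (2006), 2509--2518.

\bibitem[Ser97]{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

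\bibitem[WY26]{WY} X.~Wu and S.~Ye, \emph{Pure braid groups are RFRS but not virtually special}, arXiv:2608.13978.

\end{thebibliography}
\end{document}
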